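\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\from}{\colon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{notation}[defin]{Notation}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{ass}[defin]{Assumption}
\newtheorem{claim}{Claim}[defin]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
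\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{Automorphisms of valued fields:\\
short proofs of purity and amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of three theorems of Dobrowolski, Gallinaro and Mennuni
on valued fields with an automorphism. In every characteristic, one Gauss
extension suffices to adjoin an equivariant cross-section. In residual
characteristic zero, the solvable amalgamation problems and the existentially
closed objects are both determined by one theorem on embeddings of graded
rings. The amalgamation property for ordered abelian groups with an
automorphism, which we need, is proved in two paragraphs.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A \emph{valued difference field} is a valued field $(K,v)$ with an automorphism
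$\sigma$ mapping the valuation ring $\mathcal O$ onto itself. Such a $\sigma$
acts on the value group $\Gamma$ and on the residue field $k$, and one asks how
much of $K$ is controlled by these two actions. Answers were first obtained
under restrictions on the action on $\Gamma$, see \cite{BMS,Az,AvD,Pa}, and
later without them \cite{DO,Ri}. Recently, Dobrowolski, Gallinaro and Mennuni
\cite{DGM} studied the \emph{existentially closed} valued difference fields. We
reprove their Theorems~A, B and~C, in full generality. Their Theorem~D, on the
tree property of the second kind, is not treated here.

The first theorem concerns $K^\times$ as a $\mathbb Z[\sigma]$-module, and holds
in all characteristics.

\begin{alphthm}[Theorem~\ref{thm:purity}]
Each valued difference field has an extension with a $\sigma$-equivariant
cross-section. If $K$ is existentially closed, then the
$\mathbb Z[\sigma]$-submodule $\mathcal O^\times$ of $K^\times$ is pure.
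\end{alphthm}

In \cite{DGM}, purity is proved first, by means of initial varieties and of the
Fundamental Theorem of Tropical Geometry in arbitrary rank, and the
cross-section then comes from saturation. In Section~\ref{sec:purity} we reverse
the order. The group algebra $K[\Gamma]$ carries a Gauss valuation for which
its monomials form an equivariant cross-section, and purity follows at once.

For the other two theorems, the residual characteristic is zero. All fields
carry an equivariant angular component, or all carry an equivariant
cross-section. In either case one may add an equivariant lift of the residue
field.

\begin{alphthm}[Theorem~\ref{thm:ap}]
Two extensions of such a field $K$ amalgamate over $K$ if and only if their
residue difference fields amalgamate over that of $K$.
\end{alphthm}

\begin{alphthm}[Theorem~\ref{thm:ec}]
Such a field is existentially closed if and only if it is $\sigma$-henselian
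and its residue difference field and ordered difference value group are
existentially closed.
\end{alphthm}

The proofs in \cite{DGM} extend an embedding in three stages: value group,
residue field, immediate extensions. The first two stages are carried out
separately in each of the four languages. The argument draws on extension
lemmas from \cite{AvD,Pa,Ke}, on the theory of pseudo-Cauchy sequences in
\cite{DO}, on the model theory of $\mathsf{ACFA}$, and on the main theorem of
\cite{DM}, which says that ordered abelian groups with an automorphism
amalgamate.

None of these results is used in Section~\ref{sec:ap}. We obtain the theorem of
\cite{DM} directly from Zorn's Lemma (Proposition~\ref{pr:oag}). We then replace
the three stages by a single step (Theorem~\ref{thm:lift}). To extend an
embedding, we take a simplest $\sigma$-polynomial whose Taylor expansions all
suffer cancellation at a given new point, and we match a root of it in the
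source with a root in the target. Amalgamation then takes place inside a Hahn
field. Beyond basic algebra and model theory, we only quote the classical
Fact~\ref{fact:max}. The method also describes the solvable amalgamation
problems when no auxiliary map is present (Corollary~\ref{co:bare}), answering
the first half of the problem that closes \cite[Section~3]{DGM}.

The closest earlier result to Theorem~\ref{thm:lift} is the Embedding Theorem of
Durhan and Onay \cite[Theorem~6.2]{DO}; see also \cite{Ri,Ra} and, without
$\sigma$, \cite{Kap,Ba}. What we contribute is the proof. Our regular
polynomials adapt the regular elements of \cite{DO}, and are close to Flenner's
analysis of cancellation in \cite{Fl}. Choosing a simplest bad polynomial goes
back to Kaplansky \cite{Kap}. Lemma~\ref{lemma:newton} is known from
\cite{Az,DO}; we combine their Newton step with the argument by nested balls of
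\cite{PR,Ku}. Gauss valuations and maximal cones are standard tools.

\section{Preliminaries}

\subsection{Valued difference fields}

A \emph{difference field} is a field with an automorphism $\sigma$, and a
\emph{difference oag} is an ordered abelian group with an order-preserving
automorphism $\sigma$. Their substructures are closed under $\sigma^{\pm1}$. A
map is \emph{equivariant} iff it commutes with $\sigma$. As in \cite{DGM}, a
valued difference field $K$ has three sorts $K$, $\Gamma(K)$, $k(K)$, related by
surjective maps $v$ and $\res$. A structure is \emph{existentially closed} in its
class iff every quantifier-free formula over it that has a solution in an
extension from that class has one in the structure itself.

A \emph{cross-section} is a homomorphism $s\from\Gamma\to K^\times$ with
$v\circ s=\mathrm{id}$. An \emph{angular component} is a homomorphism
$\ac\from K^\times\to k^\times$ agreeing with $\res$ on $\mathcal O^\times$,
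extended by $\ac(0)=0$. A \emph{lift} is a ring embedding
$\iota\from k\to\mathcal O$ with $\res\circ\iota=\mathrm{id}$. When $s$ is given,
we always put $\ac(x)=\res(x/s(v(x)))$ for $x\ne0$. This map is equivariant if $s$
is.

\begin{eg}\label{eg:hahn}
For a difference field $k$ and a difference oag $\Gamma$, the Hahn field
$k((\Gamma))$ is a valued difference field under
$\sigma(\sum a_\gamma t^\gamma)=\sum\sigma(a_\gamma)t^{\sigma(\gamma)}$. The maps
$s(\gamma)=t^\gamma$ and $\iota(\alpha)=\alpha t^0$ are equivariant, and $\ac$ is
the leading coefficient.
\end{eg}

A valued field is \emph{spherically complete} iff every chain of balls, open or
closed, has a common point.

\begin{fact}[{\cite{Kap}, \cite[Chapters~2 and~3]{ADH}}]\label{fact:max}
Hahn fields are spherically complete. Every valued field has a spherically
complete immediate extension. A spherically complete valued field has no proper
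immediate extension.
\end{fact}

A difference field is \emph{linearly difference closed} iff it contains a
solution of each equation $1+\sum_{m\le n}\alpha_m\sigma^m(x)=0$ over it in which
some $\alpha_m$ is nonzero.

\begin{rem}\label{rem:ldc}
Every difference field $k$ has a linearly difference closed extension. By
iteration, it suffices to solve one equation. After substituting a shift of $x$
for $x$, we may assume $\alpha_0\alpha_n\ne0$, and the case $n=0$ is trivial.
Extend $\sigma$ to the rational function field $k(x_0,\dots,x_{n-1})$ by
$x_m\mapsto x_{m+1}$, where $x_n=-(1+\sum_{m<n}\alpha_mx_m)/\alpha_n$. Then $x_0$
is a solution.
\end{rem}

\subsection{Leading terms}

The \emph{graded ring} of a valued field $K$ is the domain
\[
\gr K=\bigoplus_{\gamma\in\Gamma(K)}\{x\mid v(x)\ge\gamma\}/\{x\mid v(x)>\gamma\}.
\]
The \emph{leading term} $\rv(x)$ of $x\ne0$ is its class in degree $v(x)$, and
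$\rv(0)=0$. The map $\rv$ is multiplicative. For $x\neq 0$, we have $\rv(x)=\rv(y)$
if and only if $v(x-y)>v(x)$. If $K$ is a valued difference field, then $\sigma$
acts on $\gr K$. An angular component identifies $\gr K$ with the group algebra
$k[\Gamma]$, via $\rv(x)\mapsto\ac(x)t^{v(x)}$, and this identification is
equivariant if $\ac$ is.

\begin{rem}\label{rem:cancel}
We say that a finite sum $\sum x_i$ has \emph{no cancellation} iff
$v(\sum x_i)=\min_iv(x_i)$. If this minimum is $\gamma<\infty$, then the class of
$\sum x_i$ in degree $\gamma$ is $\sum_{v(x_i)=\gamma}\rv(x_i)$, and there is no
cancellation exactly when this class is nonzero. So the $\rv(x_i)$ determine
whether there is cancellation and, if there is none, they determine
$\rv(\sum x_i)$.
\end{rem}

\begin{defin}
Let $M$ and $N$ be valued fields. An \emph{embedding} $\phi\from\gr M\to\gr N$ is
an injective ring homomorphism that sends homogeneous elements to homogeneous
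elements and induces an embedding of ordered groups $\Gamma(M)\to\Gamma(N)$ on
degrees. A \emph{$\phi$-embedding} of a subring $E\subseteq M$ is a ring
homomorphism $f\from E\to N$ with $\rv(f(x))=\phi(\rv(x))$ for all $x\in E$.
\end{defin}

A $\phi$-embedding is injective, and extends to a $\phi$-embedding of the fraction
field of $E$. The latter is an embedding of valued fields.

\section{Purity}\label{sec:purity}

Recall that $\mathcal O^\times$ is \emph{pure} in $K^\times$ iff every system
$A\cdot z=b$, with $A$ a finite matrix over $\mathbb Z[\sigma]$ and $b$ a tuple
from $\mathcal O^\times$, that is solvable in $K^\times$ is solvable in
$\mathcal O^\times$.

\begin{thm}\label{thm:purity}
Every valued difference field $K$ has an extension $L$, with the same value
group, that admits an equivariant cross-section. If $K$ is existentially closed,
then $\mathcal O(K)^\times$ is pure in $K^\times$.
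\end{thm}

\begin{proof}
Let $\Gamma=\Gamma(K)$. On the group algebra $K[\Gamma]$, with basis
$(X^\gamma)_{\gamma\in\Gamma}$, put
\[
w\Bigl(\sum a_\gamma X^\gamma\Bigr)=\min_\gamma\bigl(v(a_\gamma)+\gamma\bigr),
\qquad
\sigma\Bigl(\sum a_\gamma X^\gamma\Bigr)=\sum\sigma(a_\gamma)X^{\sigma(\gamma)}.
\]
Clearly $w(f+g)\ge\min\{w(f),w(g)\}$ and $w(fg)\ge w(f)+w(g)$. For $f,g\ne0$, let
$\gamma$ and $\delta$ be the least indices at which the minima defining $w(f)$ and
$w(g)$ are attained. Among the products of terms that contribute to
$X^{\gamma+\delta}$ in $fg$, only the one with indices $(\gamma,\delta)$ has value
$w(f)+w(g)$. Hence $w(fg)=w(f)+w(g)$. So $K[\Gamma]$ is a domain, and $w$ and
$\sigma$ extend to a valuation and an automorphism of its fraction field $L$. They
extend those of $K$ and satisfy $w\circ\sigma=\sigma\circ w$, and
$s(\gamma)=X^\gamma$ is an equivariant cross-section.

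The map $x\mapsto x/s(w(x))$ is a $\mathbb Z[\sigma]$-linear retraction of
$L^\times$ onto $\mathcal O(L)^\times$. If $b$ is a tuple from
$\mathcal O(K)^\times$, it sends a solution of $A\cdot z=b$ in $K^\times$ to one in
$\mathcal O(L)^\times$. If $K$ is existentially closed, there is then a solution in
$\mathcal O(K)^\times$.
\end{proof}

\section{Amalgamation}\label{sec:ap}

A pair of embeddings $B\leftarrow A\to C$ is an \emph{amalgamation problem}. A
\emph{solution} consists of embeddings of $B$ and $C$ in a common structure of the
same kind that agree on $A$.

\subsection{Value groups}

\begin{pr}[{\cite[Theorem~A]{DM}}]\label{pr:oag}
Every amalgamation problem $B\leftarrow A\to C$ of difference oags has a solution.
\end{pr}

\begin{proof}
Let $D$ be the pushout of $\mathbb Z[\sigma^{\pm1}]$-modules, so that $D=B+C$ and
$B\cap C=A$. Put $\Lambda=\mathbb N[\sigma^{\pm1}]$ and $U=B_{<0}\cup C_{<0}$. Every
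nonzero $p\in\Lambda$ maps $U$ into $U$. Call $Q\subseteq D$ a \emph{cone} iff it is
closed under addition and under multiplication by $\Lambda$, contains
$B_{\ge0}\cup C_{\ge0}$, and is disjoint from $U$. The set $B_{\ge0}+C_{\ge0}$ is a
cone: if $b,c\ge0$ and, say, $b+c\in B$, then $c\in A$, so $b+c\ge0$ in $B$. By
Zorn's Lemma there is a maximal cone $Q$.

Suppose that neither $d$ nor $-d$ lies in $Q$. By maximality, both $Q+\Lambda d$ and
$Q-\Lambda d$ meet $U$, say in $u=q+pd$ and $u'=q'-p'd$. Here $p'\ne0$, because
$q'\notin U$. Since $pp'=p'p$ and $-u'\in Q$, we get
\[
p'u=p'q+pq'+p(-u')\in Q\cap U,
\]
a contradiction. Thus $Q\cup-Q=D$, and $Q$ makes $D/(Q\cap-Q)$ a difference oag.
Both $B$ and $C$ embed in it, as $Q\cap B=B_{\ge0}$ and $Q\cap C=C_{\ge0}$.
\end{proof}

\subsection{Set-up}

\begin{ass}
In the rest of the paper, the residual characteristic is zero.
\end{ass}

A \emph{$\sigma$-polynomial} is a polynomial in $x,\sigma(x),\sigma^2(x),\dots$; its
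\emph{order} is the largest $n$ such that $\sigma^n(x)$ occurs, and is $0$ for
constants. The letters $i,j,l$ denote finitely supported sequences of natural
numbers. We write $|i|=\sum_mi_m$, $y^i=\prod_m\sigma^m(y)^{i_m}$ and
$i\cdot\gamma=\sum_mi_m\sigma^m(\gamma)$, so that $v(y^i)=i\cdot v(y)$. The
$\sigma$-polynomials $F_{(i)}$ are defined by $F(x+y)=\sum_iF_{(i)}(x)y^i$, and
satisfy
\begin{equation}\label{eq:taylor}
F_{(i)}(y)=\sum_l\binom{i+l}{i}F_{(i+l)}(x)\,(y-x)^l .
\end{equation}
The binomial coefficients are positive integers, hence have valuation $0$. In
particular, $F_{(i+l)}\ne0$ implies $F_{(i)}\ne0$.

For a $\sigma$-polynomial $G$ and $a\in K$, put
\[
\lambda_{G,a}(\gamma)=\min_{|j|=1}\bigl(v(G_{(j)}(a))+j\cdot\gamma\bigr).
\]
If $G_{(j)}(a)\ne0$ for some $j$ with $|j|=1$, this is the minimum of finitely many
increasing bijections of $\Gamma$. It is then itself an increasing bijection, whose
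inverse is the maximum of their inverses.

\begin{defin}[{\cite[Section~4]{DO}}]
Call a nonconstant $G$ \emph{nearly linear at $(a,\gamma)$} iff
\[
v(G_{(j)}(a))<v(G_{(j+l)}(a))+l\cdot\gamma
\quad\text{whenever $j,l\ne0$ and $G_{(j)}\ne0$.}
\]
The pair $(G,a)$ is in \emph{$\sigma$-Hensel configuration} iff this holds for some
$\gamma\in\Gamma$ with $v(G(a))=\lambda_{G,a}(\gamma)$. We call $K$
\emph{$\sigma$-henselian} iff, in this situation, there always is $b\in K$ with
$G(b)=0$ and $v(b-a)=\gamma$.
\end{defin}

Being $\sigma$-henselian is a first-order property, with one axiom for each order
and degree.

\begin{notation}
The next two results also have a \emph{plain version}, about valued fields without
an automorphism. In it, only ordinary polynomials (those of order $0$) are
considered, and equivariance is not required. We call the plain version of
$\sigma$-henselianity \emph{$0$-henselianity}. Every $\sigma$-henselian field is
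$0$-henselian.
\end{notation}

\begin{lemma}\label{lemma:newton}
A spherically complete valued difference field with linearly difference closed
residue field is $\sigma$-henselian. Every spherically complete valued field is
$0$-henselian.
\end{lemma}

\begin{proof}
Let $(G,a)$ be in $\sigma$-Hensel configuration, witnessed by $\gamma$. Put
$\lambda=\lambda_{G,a}$ and $B=\{x\mid v(x-a)\ge\gamma\}$. By \eqref{eq:taylor} and
near linearity, $v(G_{(j)}(x))=v(G_{(j)}(a))$ for all $x\in B$ and $j\ne0$. Near
linearity also gives $v(G_{(j)}(a))+j\cdot\delta>\lambda(\delta)$ for $|j|\ge2$ and
$\delta\ge\gamma$. So, for distinct $x,y\in B$,
\begin{equation}\label{eq:linear}
G(y)-G(x)=\sum_{|j|=1}G_{(j)}(x)(y-x)^j+R,\qquad v(R)>\lambda(v(y-x)).
\end{equation}
In particular, $v(G(y)-G(x))\ge\lambda(v(y-x))$.

For $x\in B$ put $\gamma_x=\lambda^{-1}(v(G(x)))$, with $\lambda^{-1}(\infty)=\infty$,
and $B_x=\{y\mid v(y-x)\ge\gamma_x\}$. Then $B_a=B$. By the last inequality, each
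$B_x$ is contained in $B$, and $y\in B_x$ implies $B_y\subseteq B_x$. By spherical
completeness and Zorn's Lemma, some $B_x$ is minimal.

Suppose $G(x)\ne0$, and take $c$ with $v(c)=\gamma_x$. By \eqref{eq:linear}, for
$u\in\mathcal O$ the quotient $G(x+cu)/G(x)$ has residue
$1+\sum_m\alpha_m\sigma^m(\res u)$, where the $\alpha_m\in k$ are independent of $u$
and not all zero. Choose $u$ making this residue vanish. In the plain version only
$\alpha_0$ occurs, so this needs no assumption on $k$. Then $y=x+cu$ lies in $B_x$
and $\gamma_y>\gamma_x$, against minimality. Hence $G(x)=0$. Finally,
$\lambda(\gamma)=v(G(a))\ge\lambda(v(x-a))$ and $x\in B$ give $v(x-a)=\gamma$.
\end{proof}

\subsection{Embeddings}

\begin{thm}\label{thm:lift}
Let $M$ and $N$ be $\sigma$-henselian, and assume that every chain of at most
$|\Gamma(M)|$ balls in $N$ has a common point. Let $\phi\from\gr M\to\gr N$ be an
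equivariant embedding. Then every equivariant $\phi$-embedding of a difference
subfield of $M$ extends to an equivariant $\phi$-embedding of $M$. The plain version
also holds.
\end{thm}

\begin{proof}
The two versions have the same proof up to the last step, where the plain one is
completed first. By Zorn's Lemma, we may assume that the given $f\from E\to N$ has
no proper extension of the required kind. We treat $f$ and $\phi$ as inclusions.
Towards a contradiction, let $a\in M\setminus E$, and put $S=\{v(a-e)\mid e\in E\}$.

Call an element $x$ of $M$ or of $N$ a \emph{twin} iff $\rv(x-e)=\rv(a-e)$ for all
$e\in E$. No twin lies in $E$. If $x$ is a twin, then the twins in the same field
as $x$ are the $y$ with $v(y-x)>S$.

\begin{claim}
There is a twin $b\in N$.
\end{claim}

\begin{claimproof}
Each $B_e=\{y\in N\mid\rv(y-e)=\rv(a-e)\}$ is an open ball. If $v(a-e)\le v(a-e')$,
then the sum $(a-e')+(e'-e)$ has no cancellation, so $B_{e'}\subseteq B_e$ by
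Remark~\ref{rem:cancel}. Thus the $B_e$ form a chain of at most $|S|$ balls. Any
common point is a twin.
\end{claimproof}

We will show that, after possibly replacing $a$ and $b$ by other twins,
\begin{equation}\label{eq:goal}
\text{$f$ extends to a $\phi$-embedding $g$ of $E'=E(a,\sigma(a),\dots)$ with
$g(\sigma^m(a))=\sigma^m(b)$ for all $m\ge0$.}
\end{equation}
In the plain version, read $E'=E(a)$ and $m=0$. This contradicts the maximality of
$f$. Indeed, in the version with $\sigma$, the maps $\sigma^{-m}g\sigma^m$ are
$\phi$-embeddings of the fields $\sigma^{-m}(E')$ that extend one another, and their
union is an equivariant $\phi$-embedding of a difference field.

Call a $\sigma$-polynomial $F$ over $E$ \emph{regular} iff, for some $e\in E$, the sum
$F(a)=\sum_iF_{(i)}(e)(a-e)^i$ has no cancellation.

\begin{claim}\label{claim:reg}
Let $x$ be a twin. If $F$ is regular, then $\rv(F(x))=\rv(F(a))$. Moreover, $F$ is
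regular if and only if there is $\gamma\in S$ such that
\begin{equation}\label{eq:reg}
v(F(x))\le v(F_{(i)}(x))+i\cdot\gamma\quad\text{for all $i$.}
\end{equation}
\end{claim}

\begin{claimproof}
Replacing $a$ by $x$ does not change the leading terms of the summands
$F_{(i)}(e)(a-e)^i$. By Remark~\ref{rem:cancel}, this proves the first statement, and
shows that regularity may be tested at $x$. Put $\gamma=v(x-e)$. Applying
\eqref{eq:taylor} in both directions gives
\[
\min_i\bigl(v(F_{(i)}(e))+i\cdot\gamma\bigr)=\min_i\bigl(v(F_{(i)}(x))+i\cdot\gamma\bigr).
\]
There is no cancellation exactly when $v(F(x))$ equals the left-hand side. It equals
the right-hand side exactly when \eqref{eq:reg} holds.
\end{claimproof}

If every $F$ is regular, then $F(a)\mapsto F(b)$ is a well-defined $\phi$-embedding,
and \eqref{eq:goal} holds. Otherwise, choose a non-regular $G$ of least order $n$
and, subject to this, of least total degree. Then $G$ is nonconstant, and $G_{(j)}$
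is regular for every $j\ne0$.

\begin{claim}\label{claim:root}
If $x$ is a twin and $\delta>S$, then $G$ is nearly linear at $(x,\delta)$. Each of
$M$ and $N$ contains a twin that is a root of $G$.
\end{claim}

\begin{claimproof}
Inequality \eqref{eq:reg} persists when $\gamma$ increases. Applying it to the
finitely many nonzero $G_{(j)}$ with $j\ne0$, we find $\gamma_0\in S$ such that
\begin{equation}\label{eq:weak}
v(G_{(j)}(x))\le v(G_{(j+l)}(x))+l\cdot\gamma
\quad\text{for all such $j$, all $l$, and all $\gamma\ge\gamma_0$.}
\end{equation}
The left-hand side is finite, since some $G_{(j+l)}$ is a nonzero constant. So the
inequality is strict for $l\ne0$ and $\gamma>\gamma_0$, which proves the first
statement.

Let $x$ be $a$ or $b$, assume $G(x)\ne0$, and put
$\delta=\lambda_{G,x}^{-1}(v(G(x)))$. If $\delta>S$ failed, there would be
$\gamma\in S$ with $\gamma\ge\delta$ and $\gamma\ge\gamma_0$. By \eqref{eq:weak},
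\[
v(G(x))\le\lambda_{G,x}(\gamma)\le v(G_{(j)}(x))+j\cdot\gamma
\quad\text{for all $j\ne0$,}
\]
so $G$ would be regular by Claim~\ref{claim:reg}. Hence $\delta>S$, and $(G,x)$ is in
$\sigma$-Hensel configuration. We obtain a root $y$ of $G$ with $v(y-x)=\delta>S$,
and this root is a twin.
\end{claimproof}

By the two preceding claims, we may replace $a$ and $b$ by twins with $G(a)=G(b)=0$,
without changing which $F$ are regular.

In the plain version, every polynomial is congruent modulo $G$ to one of smaller
degree, which is regular. So $\rv(F(a))=\rv(F(b))$ for all $F$, and \eqref{eq:goal}
holds. This completes the proof of the plain version.

In the version with $\sigma$, all $F$ of order less than $n$ are regular. So $f$
extends to a $\phi$-embedding of $E(a,\dots,\sigma^{n-1}(a))$ sending $\sigma^m(a)$ to
$\sigma^m(b)$ for $m<n$. By the plain version, this extends to a $\phi$-embedding
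$g\from M\to N$, not necessarily equivariant. We prove that
$g(\sigma^m(a))=\sigma^m(b)$ for $m\ge n$ as well, by induction on $m$.

For each $r$, the map $g_r=\sigma^{-r}g\sigma^r$ is a $\phi$-embedding that fixes $E$.
Hence $y=g_m(a)$ is a twin, and we must show that $y=b$. Write
$G(x)=P(x,\dots,\sigma^n(x))$ and apply $g_{m-n}$ to the equation $G(a)=0$. By the
inductive hypothesis we get $P(b,\dots,\sigma^{n-1}(b),\sigma^n(y))=0$. Subtracting
$G(b)=0$ gives
\[
\sum_{d\ge1}G_{(dj)}(b)\,(y-b)^{dj}=0,
\]
where $j$ is the index with $x^j=\sigma^n(x)$. Note that $G_{(j)}\ne0$, as $G$ has
order $n$. If $y\ne b$, then $G$ is nearly linear at $(b,v(y-b))$ by
Claim~\ref{claim:root}. The term with $d=1$ is then nonzero and has smaller valuation
than all the others, which is absurd. So $y=b$, and \eqref{eq:goal} holds.
\end{proof}

For a spherically complete target, no assumption on the source is needed.

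\begin{co}\label{co:lift}
The conclusion of Theorem~\ref{thm:lift} holds for every valued difference field $M$,
provided that $N$ is spherically complete and $k(N)$ is linearly difference closed.
\end{co}

\begin{proof}
Let $f\from E\to N$ be the given map. A spherically complete immediate extension of
$M$ is $0$-henselian and has the same graded ring as $M$. Applying to it the plain
version of Theorem~\ref{thm:lift}, starting from $\mathbb Q$, we get a
$\phi$-embedding $g\from M\to N$.

Let $\psi$ be the automorphism of $\gr N$ induced by $\sigma$. As $\phi$ is
equivariant, $g\sigma g^{-1}$ is a $\psi$-embedding of $g(M)$. By the plain version
again, it extends to a $\psi$-embedding $\tau\from N\to N$. Since $N$ is an immediate
extension of the spherically complete field $\tau(N)$, the map $\tau$ is surjective.

Thus $g$ embeds $M$ equivariantly in the valued difference field $N'=(N,\tau)$, and
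the identity $\gr N'\to\gr N$ is equivariant. Both $N'$ and $N$ are $\sigma$-henselian
by Lemma~\ref{lemma:newton}. By Theorem~\ref{thm:lift}, the map $fg^{-1}$ on $g(E)$
extends to an equivariant $\mathrm{id}$-embedding $h\from N'\to N$. Then $hg$ is as
required.
\end{proof}

\begin{notation}
Fix one of the sets $\{\ac\}$, $\{s\}$, $\{\ac,\iota\}$, $\{s,\iota\}$, and call it
$\mathcal L$. An \emph{$\mathcal L$-field} is a valued difference field with
equivariant maps of the kinds listed in $\mathcal L$. Embeddings of
$\mathcal L$-fields must preserve these maps. The trivially valued field $\mathbb Q$
is a substructure of every $\mathcal L$-field.
\end{notation}

\begin{pr}\label{pr:embed}
Let $E\subseteq M$ and $N$ be $\mathcal L$-fields, and let $f\from E\to N$ be an
embedding. Let $\phi_k\from k(M)\to k(N)$ and $\phi_\Gamma\from\Gamma(M)\to\Gamma(N)$ be
equivariant embeddings extending those induced by $f$. Assume that
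\begin{enumerate}
\item\label{case:sph} $N$ is spherically complete and $k(N)$ is linearly difference
closed, or
\item\label{case:sat} $M$ and $N$ are $\sigma$-henselian and $N$ is $|M|^+$-saturated.
\end{enumerate}
Then $f$ extends to an embedding $M\to N$ inducing $\phi_k$ and $\phi_\Gamma$.
\end{pr}

\begin{proof}
Use $\ac$ to identify the graded rings with group algebras, and define
$\phi\from\gr M\to\gr N$ by
$\phi(\alpha t^\gamma)=\phi_k(\alpha)t^{\phi_\Gamma(\gamma)}$. A field embedding is a
$\phi$-embedding exactly when, together with $\phi_k$ and $\phi_\Gamma$, it preserves
$v$ and $\ac$. In particular, $f$ is one.

We first take care of $s$ and $\iota$. In this paragraph, a factor $\iota(\cdot)$ or
$s(\cdot)$ is omitted if its symbol is not in $\mathcal L$. For
$u=\iota(\alpha)s(\gamma)\in M$, put $u'=\iota(\phi_k(\alpha))s(\phi_\Gamma(\gamma))$, so
that $\rv(u')=\phi(\rv(u))$. The $E$-span $R$ of all such $u$ is a ring stable under
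$\sigma^{\pm1}$. It is already spanned by the elements $u_\nu$ obtained when $\alpha$
runs over a basis of $k(M)$ over $k(E)$, and $\gamma$ over coset representatives of
$\Gamma(E)$ in $\Gamma(M)$. The $\rv(u_\nu)$ are linearly independent over
$\gr E=k(E)[\Gamma(E)]$, so no sum $\sum e_\nu u_\nu$ with $e_\nu\in E$ has
cancellation. Hence
\[
h\Bigl(\sum e_\nu u_\nu\Bigr)=\sum f(e_\nu)u_\nu'
\]
is well defined on $R$, and $\rv\circ h=\phi\circ\rv$ by Remark~\ref{rem:cancel}. As $f$
preserves the maps in $\mathcal L$, we have $h(u)=u'$ for every $u$ as above. So $h$ is
multiplicative and equivariant.

Extend $h$ to the fraction field of $R$, and then to an equivariant $\phi$-embedding of
$M$, by Corollary~\ref{co:lift} in case~\ref{case:sph} and by Theorem~\ref{thm:lift} in
case~\ref{case:sat}. The result preserves all the structure.
\end{proof}

Taking $E=\mathbb Q$, we obtain the following.

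\begin{co}\label{co:hahn}
Let $K$ be an $\mathcal L$-field, $k'\supseteq k(K)$ a linearly difference closed
difference field, and $\Gamma'\supseteq\Gamma(K)$ a difference oag. Then $K$ has an
embedding in the $\sigma$-henselian $\mathcal L$-field $k'((\Gamma'))$ that induces the
given inclusions.
\end{co}

\subsection{Amalgamation and existential closedness}

An \emph{amalgamation base} is a structure over which all amalgamation problems have
solutions.

\begin{thm}\label{thm:ap}
An amalgamation problem $L\leftarrow K\to M$ of $\mathcal L$-fields has a solution if
and only if the problem $k(L)\leftarrow k(K)\to k(M)$ of difference fields has one.
Consequently, the following are equivalent: $K$ is an amalgamation base; $k(K)$ is an
amalgamation base; all extensions of $\sigma$ to $k(K)^{\mathrm{alg}}$ are isomorphic
over $k(K)$.
\end{thm}

\begin{proof}
A solution of the first problem induces one of the second. Conversely, let $k'$ solve
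the second. By Remark~\ref{rem:ldc}, we may take it linearly difference closed. By
Proposition~\ref{pr:oag}, some $\Gamma'$ solves
$\Gamma(L)\leftarrow\Gamma(K)\to\Gamma(M)$. Embed $K$ in $k'((\Gamma'))$ by
Corollary~\ref{co:hahn}. By Proposition~\ref{pr:embed}\ref{case:sph}, this embedding
extends both to $L$ and to $M$.

By Corollary~\ref{co:hahn}, every difference field extension of $k=k(K)$ lies in the
residue field of an extension of $K$. So $K$ is an amalgamation base if and only if $k$
is. If two difference field structures on $k^{\mathrm{alg}}$ amalgamate over $k$, then
their images coincide, so they are isomorphic. Conversely, if all of them are
isomorphic, then two difference field extensions $k_1,k_2$ of $k$ amalgamate in the
fraction field of the domain
$k_1^{\mathrm{alg}}\otimes_{k^{\mathrm{alg}}}k_2^{\mathrm{alg}}$.
\end{proof}

\begin{thm}\label{thm:ec}
An $\mathcal L$-field $K$ is existentially closed if and only if it is
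$\sigma$-henselian, $k(K)$ is an existentially closed difference field, and $\Gamma(K)$
is an existentially closed difference oag.
\end{thm}

\begin{proof}
Suppose $K$ is existentially closed. By Corollary~\ref{co:hahn} and
Remark~\ref{rem:ldc}, any given extensions of $k(K)$ and $\Gamma(K)$ lie in the
corresponding sorts of a $\sigma$-henselian extension $H$ of $K$. So $k(K)$ and
$\Gamma(K)$ are existentially closed. A $\sigma$-Hensel configuration $(G,a)$ in $K$,
witnessed by $\gamma$, is also one in $H$. So the formula $G(x)=0\wedge v(x-a)=\gamma$
has a solution in $H$, hence in $K$.

Conversely, assume the three conditions, and let $M$ extend $K$. By
Corollary~\ref{co:hahn}, we may enlarge $M$ so that it is $\sigma$-henselian. Let $N$ be
an $|M|^+$-saturated elementary extension of $K$; it is $\sigma$-henselian too. The
quantifier-free type of $k(M)$ over $k(K)$, in the language of difference fields, is
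finitely satisfiable in $k(K)$, hence realised in $k(N)$. So $k(M)$ embeds in $k(N)$
over $k(K)$. Likewise, $\Gamma(M)$ embeds in $\Gamma(N)$ over $\Gamma(K)$. By
Proposition~\ref{pr:embed}\ref{case:sat}, $M$ embeds in $N$ over $K$. Thus every
existential sentence over $K$ that holds in $M$ holds in $N$, and therefore in $K$.
\end{proof}

Without auxiliary maps, the role of the residue field is taken by the difference field
$\tilde k(K)=\operatorname{Frac}(\gr K)$.

\begin{co}\label{co:bare}
An amalgamation problem $L\leftarrow K\to M$ of valued difference fields has a solution
if and only if the problem $\tilde k(L)\leftarrow\tilde k(K)\to\tilde k(M)$ of difference
fields has one.
\end{co}

\begin{proof}
One direction is clear. For the other, take a linearly difference closed solution $k'$
of the second problem, and an amalgam $\Gamma'$ of the value groups. Sending a
homogeneous element $x$ of degree $\gamma$ to $xt^\gamma$ defines compatible equivariant
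embeddings of $\gr K$, $\gr L$ and $\gr M$ in $k'[\Gamma']=\gr k'((\Gamma'))$. Apply
Corollary~\ref{co:lift} to $\mathbb Q\subseteq K$, and then to $K\subseteq L$ and
$K\subseteq M$.
\end{proof}

\end{document}
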